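\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\hh}{\mathcal H(0)}
\newcommand{\ind}{\{1,\dots,m\}}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\UU}{\mathbf U}
\newcommand{\VV}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

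\title[Optimal regularity of critical subsolutions]{Optimal regularity of critical subsolutions\\ for weakly coupled systems\\ of Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the problem of the existence of $C^1$ critical subsolutions for weakly coupled systems of Hamilton--Jacobi equations on the torus. For continuous convex Hamiltonians that are not constant on any segment, we construct critical subsolutions, strict and smooth off the Aubry set, whose generalized gradient on the Aubry set is contained in that of every other critical subsolution. They are of class $C^1$ as soon as some critical subsolution is, and can be taken semiconcave if the data are Lipschitz and strictly convex. Singularities cannot always be avoided: in every dimension and for every Lipschitz coupling, there is an open set of mechanical systems with no $C^1$ critical subsolution. Hence the theorems of Fathi--Siconolfi and of Bernard do not extend to systems.
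\end{abstract}
\maketitle

\section*{Introduction}

The object of this paper is the regularity of subsolutions of the system
\begin{equation}\label{system}
H_i(x,Du_i)+\sum_{j=1}^m b_{ij}(x)u_j(x)=a\quad\text{in }\T^N,\qquad i\in\ind.
\end{equation}
Here $m\ge2$, the Hamiltonians $H_i(x,p)$ are continuous, and convex and coercive in $p$, and $B(x)=(b_{ij}(x))$ is a continuous matrix such that $-B(x)$ generates an irreducible Markov chain. The least level $a$ at which subsolutions exist is called {\em critical}. It is also the only level at which there are viscosity solutions, see \cite{CLLN,MT,DZ}.

Davini and Zavidovique \cite{DZ} attached to the critical system a closed set $\A$, the {\em Aubry set}, on which no subsolution can be strict. They proved that some critical subsolution is strict and of class $C^\infty$ in $\T^N\setminus\A$. On $\A$, their subsolution is only known to be Lipschitz. Much more is true for a single equation. If the Hamiltonian is locally Lipschitz and strictly convex, Fathi and Siconolfi \cite{FS1,FS2} showed that all critical subsolutions are differentiable on $\A$, and that one of them is $C^1$ on the whole torus and strict off $\A$. For Tonelli Hamiltonians, Bernard \cite{Be} improved $C^1$ to $C^{1,1}$.

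Whether these results hold for systems was left open in \cite[Section 4]{DZ}. The question is raised again in \cite{DSZ}, and it is described as the main open problem of the subject in \cite{ISZ,SZ}. In the meantime the theory has acquired random representation formulae \cite{MSTY,DSZ}, a description of $\A$ by cycles \cite{ISZ} and Mather measures \cite{DZ2,Te}. On the regularity question, the closest results we know are the following. For strictly convex Hamiltonians, the critical subsolutions have a common reachable gradient at each point of $\A$ \cite[Proposition 4.4]{DZ}. If moreover the coupling is constant, Siconolfi and Zabad \cite{SZ} proved that they are strictly differentiable at isolated points of $\A$ and, for locally Lipschitz Hamiltonians, that they have nonempty superdifferential on $\A$.

We show that the answer is negative, and we determine the best regularity that can be achieved at each point of $\A$.

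Our first result, Theorem \ref{thm regularization}, strengthens the regularization theorem of \cite{DZ} under the same hypotheses. It says that a subsolution which is strict off $\A$ can be smoothed there so as to discard, on $\A$, all generalized gradients outside the convex hull of those for which the equation holds with equality. Suppose in addition that no $H_i(x,\cdot)$ is constant on a segment. We deduce in Theorem \ref{thm minimal} that there is a critical subsolution $\ww$, strict and smooth off $\A$, such that
\begin{equation}\label{intro minimal}
\partial^c w_i(y)\subseteq\partial^c u_i(y)\qquad\text{for every critical subsolution }\uu,
\end{equation}
for all $y\in\A$ and all $i$. Here $\partial^c$ is Clarke's gradient. Such subsolutions are dense, and their only singularities are those shared by all critical subsolutions. In particular, $\ww$ is $C^1$ whenever some critical subsolution is. No regularity in $x$ beyond continuity is needed.

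For Lipschitz, strictly convex data we identify the unavoidable singularities through the Ma\~n\'e matrix $\Phi$. A $C^1$ critical subsolution exists if and only if $\Phi_{i,i}(y,\cdot)$ is differentiable at $y$ for all $y\in\A$ and all $i$. The points where this fails form a countably $(N-1)$--rectifiable set which is meagre in $\A$, and for each $i$ there is a dense subset of $\A$ on which the $i$--th components of all critical subsolutions are differentiable, see Theorem \ref{thm singular}. Moreover $\ww$ can be taken semiconcave, with a linear modulus for Tonelli Hamiltonians and $C^2$ coupling, see Theorem \ref{thm semiconcave}. One of the two second order bounds in Bernard's theorem therefore survives.

The other one does not. In Theorem \ref{thm counter} we prove that, for all $N\ge1$, $m\ge2$ and every Lipschitz coupling, there is a $C^1$--open set of potentials, containing trigonometric polynomials, for which the system with
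\[
H_i(x,p)=\tfrac12|p|^2-V_i(x)
\]
has no critical subsolution of class $C^1$. The reason is that two characteristics of one equation may collide at a point which is kept in the Aubry set by a characteristic of another equation passing through it. We do not characterize the systems that admit a $C^{1,1}$ critical subsolution.

The main tool for \eqref{intro minimal} is Lemma \ref{lemma cut}. It removes a half--space of gradients by a sup--convolution in one direction. This operation acts only where the subsolution is uniformly strict, so it needs no control on the modulus of continuity of the data.

The plan is the following. Section \ref{sec prelim} sets the notation and lists the facts we take from \cite{DZ}. Section \ref{sec reg} contains the regularization theorem, and Section \ref{sec min} the proof of \eqref{intro minimal}. Lipschitz data are treated in Section \ref{sec lip}, with one estimate deferred to Appendix \ref{appendix}. The counterexamples are in Section \ref{sec examples}.

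\numberwithin{equation}{section}

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
Functions on $\T^N=\R^N/\Z^N$ are identified with periodic functions on $\R^N$, and $d$ is the distance on $\T^N$. We write $\one=(1,\dots,1)\in\R^m$. Inequalities between vectors are meant componentwise, and $\|\uu\|_\infty=\max_i\|u_i\|_\infty$.

Let $f$ be Lipschitz. Its Clarke gradient $\partial^cf(x)$ is the convex hull of the limits of $Df(x_n)$ as $x_n\to x$. The points $x_n$ may be required to avoid any given null set. The map $\partial^cf$ has compact graph, it contains the super and subdifferentials $D^\pm f$, and $\partial^c(f+g)\subseteq\partial^cf+\partial^cg$. It is single valued everywhere if and only if $f\in C^1$. See \cite{Cl} for these facts.

We call $f$ {\em semiconcave} if there is a nondecreasing $\omega$, with $\omega(0^+)=0$, such that
\begin{equation}\label{def sc}
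\lambda f(x)+(1-\lambda)f(x')-f\big(\lambda x+(1-\lambda)x'\big)\le\lambda(1-\lambda)|x-x'|\,\omega(|x-x'|)
\end{equation}
for all $x,x'$ and $\lambda\in[0,1]$. In this case $\partial^cf=D^+f$, and the set where $f$ is not differentiable is countably $(N-1)$--rectifiable. The modulus $\omega$ can be taken linear if and only if $f(x+\xi)+f(x-\xi)-2f(x)\le C|\xi|^2$ for some $C$. See \cite{AAC,CS}.

For $r\ge0$ we introduce the compact convex set
\[
\partial_rf(x):=\co\Big(\bigcup_{d(x',x)\le r}\partial^cf(x')\Big)+\{p:|p|\le r\}.
\]
Given Lipschitz maps $\vv,\ww:\T^N\to\R^m$, we write $\ww\prec_r\vv$ if
\[
\|\ww-\vv\|_\infty\le r\qquad\text{and}\qquad\partial^cw_i(x)\subseteq\partial_rv_i(x)\quad\text{for all $x$ and $i$}.
\]

\begin{lemma}\label{lemma close}
The following hold.
\begin{itemize}
\item[(i)] If $(x_n,r_n,p_n)\to(x,r,p)$ and $p_n\in\partial_{r_n}f(x_n)$, then $p\in\partial_rf(x)$.
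\item[(ii)] If $g$ is Lipschitz and $Dg\in\partial_rf$ a.e., then $\partial^cg\subseteq\partial_rf$ everywhere.
\item[(iii)] If $\ww\prec_r\vv$ and $\vv\prec_{r'}\uu$, then $\ww\prec_{r+r'}\uu$.
\item[(iv)] If $\ww^n\prec_r\vv$ and $\ww^n\to\ww$ uniformly, then $\ww\prec_r\vv$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from Carath\'eodory's theorem and the compactness of the graph of $\partial^cf$. Item (ii) follows from (i), and (iii) from the definition. For (iv), fix $x$ and $r'>r$. Almost everywhere in the ball of radius $r'-r$ around $x$, the gradients $Dw_i^n$ lie in the fixed compact convex set $\partial_{r'}v_i(x)$. So does their weak$^*$ limit $Dw_i$. Hence $\partial^cw_i(x)\subseteq\partial_{r'}v_i(x)$, and we let $r'\to r$ using (i).
\end{proof}

\subsection{Weakly coupled systems}
Our standing hypotheses are those of \cite{DZ}:
\begin{itemize}
\item[(H)] each $H_i:\T^N\times\R^N\to\R$ is continuous, convex in $p$, and tends to $+\infty$ as $|p|\to\infty$, uniformly in $x$;
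\item[(B)] $B$ is continuous, $b_{ij}\le0$ for $i\ne j$, $B\one=0$, and for every $x$ and every nonempty $I\subsetneq\ind$ there are $i\in I$, $j\notin I$ with $b_{ij}(x)\ne0$.
\end{itemize}
Solutions and subsolutions are meant in the viscosity sense. By adding a constant to the Hamiltonians we assume that the critical value is $0$, and $\hh$ denotes the set of critical subsolutions. We put
\[
G_i^\uu(x,p):=H_i(x,p)+\big(B(x)\uu(x)\big)_i,\qquad\beta:=\max_i\|b_{ii}\|_\infty .
\]
The component $u_i$ of $\uu\in\hh$ is {\em strict at} $x$ if $G_i^\uu(\cdot,Du_i)\le-\delta$ a.e.\ near $x$, for some $\delta>0$. We say that $\uu$ is strict on a set if all its components are strict at each point of that set. The {\em Ma\~n\'e matrix} and the {\em Aubry set} are
\begin{align*}
\Phi_{i,j}(y,x)&:=\sup_{\uu\in\hh}\big(u_i(x)-u_j(y)\big),\\
\A&:=\{y\in\T^N:\ \Phi_{\cdot,j}(y,\cdot)\text{ is a critical solution}\}.
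\end{align*}
The set $\A$ does not depend on $j$, and it is closed and nonempty.

The next statement gathers Propositions 1.6, 2.2, 2.3, Lemma 2.5 and Theorems 3.12, 3.13, 5.1 of \cite{DZ}, in the numbering of the arXiv version.

\begin{theorem}[Davini--Zavidovique]\label{thm DZ}
Assume {\rm(H)} and {\rm(B)}.
\begin{itemize}
\item[(i)] The subsolutions of \eqref{system} at a given level are equi--Lipschitz, and the differences $u_i-u_j$ are equi--bounded.
\item[(ii)] The set $\hh$ is convex and closed. A Lipschitz $\uu$ belongs to $\hh$ if and only if $G_i^\uu(x,Du_i)\le0$ a.e.\ for all $i$, and if and only if $G_i^\uu(x,\cdot)\le0$ on $\partial^cu_i(x)$ for all $x$ and $i$.
\item[(iii)] If $\vv\in\hh$, $\uu$ is a critical solution, $\vv\le\uu$ and $v_i(x)=u_i(x)$ for some $i$, then $\vv(x)=\uu(x)$.
\item[(iv)] No component of a critical subsolution is strict at a point of $\A$. Some critical subsolution is strict off $\A$.
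\item[(v)] If $y\in\A$ and $\uu,\vv\in\hh$, then $\uu(y)-\vv(y)\in\R\one$. In particular $G_i^\uu(y,\cdot)=G_i^\vv(y,\cdot)$.
\end{itemize}
\end{theorem}

We fix a Lipschitz constant $\kappa>0$ common to all elements of $\hh$.

\begin{definition}
The set of {\em active gradients} of the $i$--th component of $\uu\in\hh$ at $x$ is
\[
P_i^\uu(x):=\{p\in\partial^cu_i(x):\ G_i^\uu(x,p)=0\}.
\]
\end{definition}

The map $P_i^\uu$ has compact graph, and $u_i$ is strict at $x$ if and only if $P_i^\uu(x)=\varnothing$. In particular $P_i^\uu(y)\neq\varnothing$ for $y\in\A$.

\section{Regularization}\label{sec reg}

In this section only (H) and (B) are assumed. We first show that gradients lying in a half--space free of active gradients can be removed from the Aubry set.

\begin{lemma}\label{lemma cut}
Let $\vv\in\hh$, $i\in\ind$, a compact set $Q\subseteq\T^N$, $\nu\in\R^N\setminus\{0\}$ and $\alpha\in\R$ satisfy
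\begin{equation}\label{admissible}
\langle p,\nu\rangle<\alpha\qquad\text{for all }x\in Q\text{ and }p\in P_i^\vv(x).
\end{equation}
Then for every $r>0$ there is $\ww\in\hh$ such that
\begin{itemize}
\item[(i)] $\ww\prec_r\vv$, and $\ww=\vv$ on $\A$;
\item[(ii)] $P_j^\ww(x)\subseteq P_j^\vv(x)$ for all $x\in\T^N$ and all $j$;
\item[(iii)] $\langle p,\nu\rangle\le\alpha$ for all $y\in Q\cap\A$ and $p\in\partial^cw_i(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f=v_i$ and $M=\kappa|\nu|+|\alpha|$. By \eqref{admissible} and compactness there are $\eta,\delta>0$ such that
\begin{equation}\label{room}
G_i^\vv(x,p)\le-\delta\qquad\text{if }d(x,Q)\le2\eta,\quad p\in\partial^cf(x),\quad\langle p,\nu\rangle\ge\alpha .
\end{equation}
For $\tau>0$ set
\[
f^\tau(x):=\max_{s\ge0}\Big(f(x+s\nu)-\alpha s-\frac{s^2}{2\tau}\Big).
\]
This function is $\kappa$--Lipschitz, $f\le f^\tau\le f+M^2\tau/2$, and every maximizer satisfies $s\le2M\tau$.

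Suppose that $f^\tau$ is differentiable at $x$ with gradient $p$, and let $s$ be a maximizer for $x$. Up to a constant, $f(\cdot+s\nu)$ touches $f^\tau$ from below at $x$, so $p\in D^+f(x+s\nu)$. Using $s-h$ as a competitor at $x+h\nu$ gives
\[
f^\tau(x+h\nu)\ge f^\tau(x)+h\Big(\alpha+\frac s\tau\Big)-\frac{h^2}{2\tau}\qquad\text{for all }h\le s.
\]
Letting $h\to0$, we obtain
\begin{equation}\label{grad conv}
p\in\partial^cf(x+s\nu),\qquad\langle p,\nu\rangle\le\alpha+\frac s\tau,\quad\text{with equality if }s>0.
\end{equation}

Choose a smooth $\psi:\T^N\to[0,1]$ which vanishes near $Q$ and equals $1$ where $d(\cdot,Q)\ge\eta$. Define
\[
w_i:=\max\{f,\ f^\tau-M^2\tau\psi\},\qquad w_j:=v_j\quad\text{for }j\ne i .
\]
The open set $\Omega:=\{w_i>f\}$ is contained in $\{d(\cdot,Q)<\eta\}$. At points of $\Omega$ we have $f^\tau>f$, so all maximizers are positive. By \eqref{grad conv}, for a.e.\ $x\in\Omega$,
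\[
Dw_i(x)=p-M^2\tau D\psi(x),\qquad p\in\partial^cf(x+s\nu),\quad\langle p,\nu\rangle>\alpha,\quad0<s\le2M\tau .
\]
By \eqref{room} and the uniform continuity of the data on compact sets, there is $\tau_0>0$ such that, for all $\tau\le\tau_0$,
\begin{equation}\label{strict Omega}
G_i^\ww(x,Dw_i(x))\le-\delta/2\qquad\text{for a.e. }x\in\Omega .
\end{equation}
Outside $\Omega$ we have $\ww=\vv$, and $Dw_i=Df$ a.e. For $j\ne i$ we have $G_j^\ww\le G_j^\vv$, because $b_{ji}\le0$ and $w_i\ge v_i$. Hence $\ww\in\hh$ for all $\tau\le\tau_0$. Since $w_i$ is strict in $\Omega$, Theorem \ref{thm DZ}(iv) gives $\Omega\cap\A=\varnothing$, that is, $\ww=\vv$ on $\A$. By Lemma \ref{lemma close}(ii), $\ww\prec_{C\tau}\vv$ with $C$ independent of $\tau$. Thus (i) holds if we fix $\tau<\tau_0$ small enough.

For $j\ne i$, item (ii) follows from $G_j^\ww\le G_j^\vv$. Let $p\in P_i^\ww(x)$. Then $p$ is a convex combination of limits of gradients of $w_i$ of two kinds. Limits taken from $\Omega$ satisfy $G_i^\ww(x,\cdot)\le-\delta/2$. Limits taken from the complement of $\Omega$ occur only if $x\notin\Omega$; they belong to $\partial^cf(x)$ and satisfy $G_i^\ww(x,\cdot)=G_i^\vv(x,\cdot)\le0$. Since $G_i^\ww(x,p)=0$, convexity shows that the first kind has zero weight. Hence $p\in P_i^\vv(x)$.

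Finally, let $y\in Q\cap\A$. Near $y$ we have $w_i=f^\tau$. The argument above applies with $\tau_0$ in place of $\tau$, and gives $f^{\tau_0}(y)=f(y)$. As $\tau<\tau_0$, it follows that $s=0$ is the only maximizer for $f^\tau(y)$. Maximizers at points $x_n\to y$ therefore tend to $0$, and (iii) follows from \eqref{grad conv}.
\end{proof}

Next we smooth a subsolution off $\A$ without creating new gradients on $\A$. We use the classical device of mollifying with a variable radius.

\begin{lemma}\label{lemma smooth}
Let $\zz\in\hh$ be strict off $\A$, and let $\eps>0$. There is $\ww\in\hh$, strict and $C^\infty$ off $\A$, such that $\|\ww-\zz\|_\infty<\eps$ and
\[
\ww(y)=\zz(y),\qquad\partial^cw_i(y)\subseteq\partial^cz_i(y)\qquad\text{for all }y\in\A,\ i\in\ind .
\]
If $\zz$ is semiconcave, or semiconcave with linear modulus, then so is $\ww$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma close}(i), each point off $\A$ has a neighborhood in which the inequalities
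\begin{equation}\label{sigma}
G_i^\zz(x,p)+2\beta\sigma<0\qquad\text{for all $i$ and all }p\in\partial_\sigma z_i(x)
\end{equation}
hold for some $\sigma>0$, and hence for all smaller $\sigma$. Take a locally finite smooth partition of unity $(\varphi_k)$ of $\T^N\setminus\A$, with compact supports contained in such neighborhoods. Set $\rho=\sum_k\eps_k\varphi_k$. If the $\eps_k>0$ are small enough, then $\rho\in C^\infty(\T^N)$, the function
\[
r:=(1+\kappa)(\rho+|D\rho|)
\]
is less than $\min\{\eps,1\}$, and \eqref{sigma} holds with $\sigma=r(x)$ at every $x\notin\A$. Note that $\rho>0$ off $\A$ and $r=0$ on $\A$.

Let $\chi$ be a smooth probability density supported in the unit ball, and set
\[
\ww(x):=\int\zz\big(x-\rho(x)\xi\big)\,\chi(\xi)\dd\xi .
\]
Then $\ww$ is Lipschitz, it is smooth where $\rho>0$, and $|w_i-z_i|\le\kappa\rho\le r$. By the mean value theorem for Lipschitz functions, for all $x$ and $h$,
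\[
\limsup_{x'\to x,\ t\downarrow0}\frac{w_i(x'+th)-w_i(x')}t\le\max_{\substack{d(x'',x)\le\rho(x)\\ p\in\partial^cz_i(x'')}}\langle p,h\rangle+\kappa|D\rho(x)|\,|h| .
\]
The left--hand side is the support function of $\partial^cw_i(x)$, see \cite{Cl}. Hence $\partial^cw_i(x)\subseteq\partial_{r(x)}z_i(x)$. Since $|G_i^\ww-G_i^\zz|\le2\beta r$, this gives the assertions on $\A$ and, by \eqref{sigma}, shows that $\ww$ is a subsolution which is strict off $\A$.

For $|\xi|\le1$, the maps $x\mapsto x-\rho(x)\xi$ are $2$--Lipschitz and have second derivatives bounded uniformly in $\xi$. If $z_i$ satisfies \eqref{def sc} with modulus $\omega$, its compositions with these maps satisfy it with modulus $2\omega(2t)+Ct$. So does their average $w_i$.
\end{proof}

Items (i)--(iii) of the following theorem are \cite[Theorem 4.2]{DZ}. The improvement is (iv).

\begin{theorem}\label{thm regularization}
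Let $\vv\in\hh$ be strict off $\A$, and let $\eps>0$. There is $\ww\in\hh$ such that
\begin{itemize}
\item[(i)] $\|\ww-\vv\|_\infty<\eps$;
\item[(ii)] $\ww=\vv$ on $\A$;
\item[(iii)] $\ww$ is strict and $C^\infty$ off $\A$;
\item[(iv)] $\partial^cw_i(y)\subseteq\co P_i^\vv(y)$ for all $y\in\A$ and $i\in\ind$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the quadruples $(i,Q,\nu,\alpha)$ satisfying \eqref{admissible}, where $Q$ is a closed ball with rational center and radius, and $\nu,\alpha$ are rational. List them as a sequence $(i_n,Q_n,\nu_n,\alpha_n)_{n\ge1}$ in which each one appears infinitely often.

We construct inductively numbers $r_n>0$ and subsolutions $\vv^n$ with
\[
\vv^n=\vv\ \text{ on }\A,\qquad P_j^{\vv^n}\subseteq P_j^\vv\ \text{ on $\T^N$ for all }j .
\]
Start with $\vv^0=\vv$ and $r_1=\eps/4$. Given $\vv^{n-1}$ and $r_n$, the $n$--th quadruple satisfies \eqref{admissible} for $\vv^{n-1}$ too. Let $\vv^n\prec_{r_n}\vv^{n-1}$ be given by Lemma \ref{lemma cut}. It has no active gradient off $\A$. By Lemma \ref{lemma close}(i) and compactness, we can choose $r_{n+1}\le r_n/2$ so small that every $\zz\prec_{2r_{n+1}}\vv^n$ satisfies
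\begin{align}
&G_j^\zz(x,p)<0&&\text{if }d(x,\A)\ge1/n,\ \ p\in\partial^cz_j(x),\ \ j\in\ind,\label{keep strict}\\
&\langle p,\nu_n\rangle\le\alpha_n+1/n&&\text{if }y\in Q_n\cap\A,\ \ p\in\partial^cz_{i_n}(y).\label{keep cut}
\end{align}

The sequence $\vv^n$ converges uniformly to some $\zz\in\hh$, with $\zz=\vv$ on $\A$ and $\|\zz-\vv\|_\infty\le\eps/2$. By Lemma \ref{lemma close}(iii)--(iv), $\zz\prec_{2r_{n+1}}\vv^n$ for every $n$. Hence $\zz$ is strict off $\A$, by \eqref{keep strict}.

Let $y\in\A$ and $p_0\notin\co P_i^\vv(y)$. There are rational $\nu$ and $\alpha$ with
\[
\max_{p\in P_i^\vv(y)}\langle p,\nu\rangle<\alpha<\langle p_0,\nu\rangle .
\]
Since the graph of $P_i^\vv$ is compact, \eqref{admissible} holds for a small rational ball $Q\ni y$. The resulting quadruple appears infinitely often, so \eqref{keep cut} gives $p_0\notin\partial^cz_i(y)$. Thus $\zz$ satisfies (iv), and we conclude by Lemma \ref{lemma smooth}.
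\end{proof}

\section{Minimal subsolutions}\label{sec min}

In this section we add the hypothesis
\begin{itemize}
\item[(S)] for all $x$ and $i$, the function $H_i(x,\cdot)$ is not constant on any nontrivial segment.
\end{itemize}
It holds for strictly convex Hamiltonians, and also for the eikonal ones $|p|-V_i(x)$.

\begin{definition}
For $y\in\A$ and $i\in\ind$ we set
\[
K_i(y):=\bigcap_{\uu\in\hh}\partial^cu_i(y),\qquad\Sigma_i:=\{y\in\A:\ K_i(y)\text{ has more than one point}\}.
\]
We call $\ww\in\hh$ {\em minimal} if it is strict and $C^\infty$ off $\A$, and $\partial^cw_i(y)=K_i(y)$ for all $y\in\A$ and all $i$.
\end{definition}

By Theorem \ref{thm regularization}, to find a minimal subsolution it is enough to make the active gradients as few as possible. This is done by averaging, with the argument of \cite[Lemma 4.3]{DZ}.

\begin{lemma}\label{lemma average}
Let $\uu,\uu'\in\hh$, $\lambda\in(0,1)$ and $\vv=\lambda\uu+(1-\lambda)\uu'$. If $\uu$ is strict off $\A$, then so is $\vv$. Moreover $P_i^\vv(y)\subseteq P_i^\uu(y)$ for all $y\in\A$ and all $i$.
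\end{lemma}

\begin{proof}
Let $p\in P_i^\vv(x)$, and write $p=\lambda q+(1-\lambda)q'$ with $q\in\partial^cu_i(x)$, $q'\in\partial^cu_i'(x)$. Then
\[
0=G_i^\vv(x,p)\le\lambda G_i^\uu(x,q)+(1-\lambda)G_i^{\uu'}(x,q')\le0,
\]
so $q$ and $q'$ are active. This proves the first assertion. If $x\in\A$, Theorem \ref{thm DZ}(v) shows that the convex function $H_i(x,\cdot)$ takes the same value at $q$, $p$ and $q'$. It is therefore constant on $[q,q']$, and (S) gives $q=q'=p$.
\end{proof}

\begin{theorem}\label{thm minimal}
Assume {\rm(H)}, {\rm(B)} and {\rm(S)}. Then minimal subsolutions exist, and they are dense in $\hh$ for the uniform norm.
\end{theorem}

\begin{proof}
For $\uu\in\hh$, the set $\mathcal P(\uu):=\{(y,i,p):y\in\A,\ p\in P_i^\uu(y)\}$ is compact. By Lindel\"of's theorem there is a sequence $(\uu^n)_{n\ge1}$ in $\hh$ with
\[
\bigcap_{n\ge1}\mathcal P(\uu^n)=\bigcap_{\uu\in\hh}\mathcal P(\uu).
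\]
We may assume that $\uu^1$ is strict off $\A$. Adding multiples of $\one$, we may also assume that $u^n_1(0)=0$, so that the sequence is bounded. Given $\uu\in\hh$ and $\lambda\in(0,1)$, set
\[
\vv:=(1-\lambda)\uu+\lambda\sum_{n\ge1}2^{-n}\uu^n .
\]
For each $n$, $\vv$ is a nontrivial convex combination of $\uu^n$ and another element of $\hh$. By Lemma \ref{lemma average}, $\vv$ is strict off $\A$ and $\mathcal P(\vv)\subseteq\bigcap_n\mathcal P(\uu^n)$. Hence $P_i^\vv(y)$ is contained in the convex set $K_i(y)$ for all $y\in\A$. The subsolution $\ww$ given by Theorem \ref{thm regularization} then satisfies $\partial^cw_i(y)\subseteq K_i(y)$, and the opposite inclusion is trivial. Finally, $\ww$ is as close to $\uu$ as we wish if $\lambda$ and $\eps$ are small.
\end{proof}

In particular $K_i(y)$ is never empty, and we obtain the following criterion.

\begin{cor}\label{cor C1}
Under {\rm(H)}, {\rm(B)} and {\rm(S)}, the following are equivalent:
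\begin{itemize}
\item[(i)] there is a critical subsolution of class $C^1$;
\item[(ii)] $\Sigma_i=\varnothing$ for every $i$;
\item[(iii)] the critical subsolutions that are $C^1$ on $\T^N$, and strict and $C^\infty$ off $\A$, are dense in $\hh$.
\end{itemize}
\end{cor}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. If (ii) holds, the components of a minimal subsolution have single valued Clarke gradient everywhere, so they are $C^1$.
\end{proof}

Hypothesis (S) cannot be dropped here, see Section \ref{sec flat}.

\section{Lipschitz Hamiltonians}\label{sec lip}

We now place ourselves in the setting in which the scalar theorem of \cite{FS2} holds, and assume
\begin{itemize}
\item[(L)] each $H_i$ is locally Lipschitz and strictly convex in $p$, and $B$ is Lipschitz.
\end{itemize}
Adding $\big((|p|^2-\kappa^2)^+\big)^3$ to $H_i$ changes neither the critical value nor the critical solutions and subsolutions. So we may assume that $H_i$ is superlinear. Its Legendre transform $L_i(x,q)$ is then locally Lipschitz, and $D_qL_i$ exists and is continuous.

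We need two known facts. The first is in \cite[Propositions 1.9, 2.7, 3.14 and A.2]{DZ}.
\begin{itemize}
\item[(E)] For $\vv\in\hh$, the problem $\partial_tU_i+H_i(x,D_xU_i)+(B\UU)_i=0$, $\UU(0,\cdot)=\vv$, has a unique Lipschitz solution. It is nondecreasing in $t$, $\UU(t,\cdot)\in\hh$, and $\UU(t,\cdot)=\vv$ on $\A$. Its components are semiconcave on $[\tau,T]\times\T^N$ whenever $0<\tau<T$. In particular, critical solutions are semiconcave.
\end{itemize}
The second is the scalar Lax--Oleinik formula, see \cite{CS} and the proof of \cite[Proposition A.1]{DZ}.
\begin{itemize}
\item[(F)] Let $G(t,x,p)$ be locally Lipschitz, and strictly convex and superlinear in $p$, with Legendre transform $\ell$. Let $W$ be a Lipschitz solution of $\partial_tW+G(t,x,D_xW)=0$ on $[0,1]\times\T^N$. Then
\[
W(t,x)=\min_{\gamma(t)=x}\Big(W(0,\gamma(0))+\int_0^t\ell(s,\gamma,\dot\gamma)\dd s\Big),
\]
and the minimum is attained by a curve whose Lipschitz constant is bounded in terms of $G$ and of the Lipschitz constant of $W$.
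\end{itemize}

Let $\vv\in\hh$ and let $\gamma$ be a Lipschitz curve. For a.e.\ $s$ we have $\frac{\mathrm d}{\mathrm ds}v_i(\gamma)=\langle p,\dot\gamma\rangle$ for some $p\in\partial^cv_i(\gamma(s))$, see \cite[Lemma 1.4]{DSZ}. By Fenchel's inequality,
\begin{equation}\label{domination}
\frac{\mathrm d}{\mathrm ds}v_i(\gamma)\le L_i(\gamma,\dot\gamma)-(B\vv)_i(\gamma)\qquad\text{a.e.},
\end{equation}
and equality forces $p$ to be active. We say that $\gamma$ {\em calibrates} $v_i$ if equality holds a.e. For constant coupling, the next lemma is essentially contained in \cite[Section 4]{SZ}.

\begin{lemma}\label{lemma curve}
For every $y\in\A$ and $i\in\ind$ there is a Lipschitz curve $\gamma:[-1,0]\to\A$, with $\gamma(0)=y$, which calibrates $v_i$ for all $\vv\in\hh$.
\end{lemma}

\begin{proof}
Since $\uu:=\Phi_{\cdot,i}(y,\cdot)$ is a critical solution, $u_i$ is a stationary solution of $\partial_tW+G_i^\uu(x,D_xW)=0$. By (F), some Lipschitz curve $\gamma:[-1,0]\to\T^N$ with $\gamma(0)=y$ calibrates $u_i$.

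Let $\vv\in\hh$ and $\zz:=\uu-\vv+v_i(y)\one$. Then $\zz\ge0$ and $z_i(y)=0$. Let $\zeta=z_i\circ\gamma$, and let $\theta\ge0$ be the difference between the two sides of \eqref{domination}. We have
\[
\dot\zeta=\theta-(B\zz)_i(\gamma)\ge\theta-\beta\zeta,\qquad\text{hence}\qquad\int_{-1}^0\e^{\beta s}\theta\dd s\le\zeta(0)-\e^{-\beta}\zeta(-1)\le0 .
\]
So $\gamma$ calibrates $v_i$. Taking $\vv$ strict off $\A$, we get $\gamma(s)\in\A$ for a.e.\ $s$, and then for all $s$.
\end{proof}

\begin{theorem}\label{thm singular}
Assume {\rm(H)}, {\rm(B)} and {\rm(L)}, and let $i\in\ind$.
\begin{itemize}
\item[(i)] For $y\in\A$, the set $K_i(y)$ is the superdifferential of $\Phi_{i,i}(y,\cdot)$ at $y$, and $K_i(y)\subseteq D^+v_i(y)$ for all $\vv\in\hh$.
\item[(ii)] A point $y\in\A$ belongs to $\Sigma_i$ if and only if $\Phi_{i,i}(y,\cdot)$ is not differentiable at $y$. In that case $v_i$ is not differentiable at $y$ for any $\vv\in\hh$.
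\item[(iii)] There is a dense subset of $\A$ on which $v_i$ is differentiable for all $\vv\in\hh$.
\item[(iv)] The set $\Sigma_i$ is countably $(N-1)$--rectifiable and meagre in $\A$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $f:=\Phi_{i,i}(y,\cdot)$ is semiconcave by (E). For $\vv\in\hh$ we have $v_i-v_i(y)\le f$, with equality at $y$. Hence
\[
K_i(y)\subseteq\partial^cf(y)=D^+f(y)\subseteq D^+v_i(y)\subseteq\partial^cv_i(y).
\]
Intersecting over $\vv$ gives (i), and (ii) follows.

For (iii) it is enough to prove that $v_i$ is differentiable at $x=\gamma(t)$, where $\gamma$ is given by Lemma \ref{lemma curve} and $-1<t<0$. The argument is the usual one for a single equation. Fix a small $h>0$. For $|\xi|\le h$, integrate \eqref{domination} along the curve $\gamma(s)+(1+\frac{s-t}h)\xi$, $s\in[t-h,t]$, and subtract the equality along $\gamma$. This gives, as $\xi\to0$,
\[
v_i(x+\xi)-v_i(x)\le\langle p_h,\xi\rangle+Ch|\xi|+o(|\xi|),\qquad p_h:=\frac1h\int_{t-h}^tD_qL_i(\gamma,\dot\gamma)\dd s,
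\]
with $C$ independent of $h$. The vectors $p_h$ are bounded, and any of their limit points as $h\to0$ belongs to $D^+v_i(x)$. In the same way, the curves $\gamma(s)+(1-\frac{s-t}h)\xi$, $s\in[t,t+h]$, show that $D^-v_i(x)\ne\varnothing$. So $v_i$ is differentiable at $x$.

By (ii), $\Sigma_i$ lies in the singular set of the $i$--th component of any critical solution, which is countably $(N-1)$--rectifiable. By (ii) and (iii), $\Sigma_i$ has empty interior in $\A$. It is the union of the closed sets $\{\operatorname{diam}K_i\ge1/n\}$, hence it is meagre.
\end{proof}

\begin{remark}
If $\A$ is totally disconnected, the curves of Lemma \ref{lemma curve} are constant. The proof of (iii) then shows that all critical subsolutions are differentiable on $\A$, and Corollary \ref{cor C1} provides strict $C^1$ subsolutions.
\end{remark}

We close the section with a one--sided version of Bernard's theorem. As in \cite{Be}, the regularity comes from the evolution equation.

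\begin{theorem}\label{thm semiconcave}
Assume {\rm(H)}, {\rm(B)} and {\rm(L)}. The minimal subsolutions with semiconcave components are dense in $\hh$. If the $H_i$ and $B$ are of class $C^2$ and $D^2_{pp}H_i$ is positive definite, the modulus can be taken linear.
\end{theorem}

\begin{proof}
Let $\vv$ be minimal, let $\UU$ be as in (E), and for $T\in(0,1]$ set
\[
\zz:=\frac2{T^2}\int_0^Tt\,\UU(t,\cdot)\dd t .
\]
Then $\zz\in\hh$, $\zz\ge\vv$ with equality on $\A$, and $\zz\to\vv$ uniformly as $T\to0$.

If $\omega_\tau$ is a semiconcavity modulus of $U_i$ on $[\tau,T]\times\T^N$, then $z_i$ satisfies \eqref{def sc} with $\omega=\inf_\tau(\omega_\tau+2\kappa\tau^2/T^2)$. So $z_i$ is semiconcave. In the $C^2$ case the modulus is linear, by Proposition \ref{prop linear}. For $y\in\A$ we deduce
\[
\partial^cz_i(y)=D^+z_i(y)\subseteq D^+v_i(y)\subseteq\partial^cv_i(y)=K_i(y).
\]

By Jensen's inequality and the evolution equation, for a.e.\ $x$,
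\[
G_i^\zz(x,Dz_i(x))\le-\frac2{T^2}\int_0^Tt\,\partial_tU_i(t,x)\dd t=-\frac2{T^2}\int_0^T\big(U_i(T,x)-U_i(t,x)\big)\dd t .
\]
The right--hand side is continuous in $x$ and nonpositive. Suppose it vanishes at some $x\notin\A$. Then $U_i(t,x)=v_i(x)$ for $t\le T$. Since $\UU\ge\vv$, the function $v_i$, which is smooth near $x$, touches $U_i$ from below at $(T/2,x)$. Thus
\[
0\le H_i(x,Dv_i(x))+\big(B(x)\UU(T/2,x)\big)_i\le G_i^\vv(x,Dv_i(x)),
\]
which contradicts the strictness of $\vv$. Hence $\zz$ is strict off $\A$. We conclude by Lemma \ref{lemma smooth} and Theorem \ref{thm minimal}.
\end{proof}

\section{Examples}\label{sec examples}

It remains to see that the sets $\Sigma_i$ may be nonempty. Fix $N\ge1$, $m\ge2$ and any Lipschitz matrix $B$ satisfying (B). Given Lipschitz potentials $\VV=(V_1,\dots,V_m)$, we consider the mechanical system
\begin{equation}\label{mechanical}
\tfrac12|Du_i|^2-V_i(x)+\big(B(x)\uu(x)\big)_i=a\quad\text{in }\T^N,\qquad i\in\ind .
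\end{equation}

\subsection{A corner on the Aubry set}
Define $1$--periodic functions of one variable by
\[
\phi_1(t):=\tfrac12\operatorname{dist}(t,\Z)^2,\qquad\phi_2(t)=\dots=\phi_m(t):=\frac{\cos2\pi t}{2\pi}+\frac{\sin4\pi t}{8\pi}.
\]
We have $\phi_1'(t)=t$ for $|t|<\frac12$. So $\phi_1$ has a concave corner at $\frac12$, while $(\phi_1')^2=2\phi_1$ is Lipschitz. With $s=-\sin2\pi t$ we have $\phi_2'(t)=\frac12+s(1-s)$. Therefore
\begin{equation}\label{cover}
\phi_1'>0\ \text{ on }(0,\tfrac12),\qquad\phi_2'\ge\tfrac12\ \text{ on }[\tfrac12,1].
\end{equation}
Write $x=(x_1,x')$ and set
\[
\bar u_i(x):=\phi_i(x_1),\qquad\bar V_i(x):=\tfrac12\phi_i'(x_1)^2+\big(B(x)\bar\uu(x)\big)_i .
\]
The potentials $\bar V_i$ are Lipschitz.

\begin{prop}\label{prop example}
For $\VV=\bar\VV$, the critical value of \eqref{mechanical} is $0$ and $\hh=\bar\uu+\R\one$. Hence $\A=\T^N$ and $\Sigma_1=\{x_1=\frac12\}$.
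\end{prop}

\begin{proof}
The function $\bar\uu$ satisfies \eqref{mechanical} with $a=0$ off $\{x_1=\frac12\}$, and so it is a subsolution. On that hypersurface $D^-\bar u_1$ is empty and the other equations hold classically. So $\bar\uu$ is a solution, and the critical value is $0$.

Suppose first that $N=1$. Given $\vv\in\hh$, choose $k\in\R$ so that $\zz:=\bar\uu+k\one-\vv$ is nonnegative and one of its components vanishes somewhere. By Theorem \ref{thm DZ}(iii), all the components of $\zz$ have the same zero set $Z\ne\varnothing$. Subtracting the inequality for $\vv$ from the equation for $\bar\uu$ gives, a.e.,
\[
\phi_i'z_i'+\beta z_i\ge\phi_i'z_i'+(B\zz)_i\ge\tfrac12(z_i')^2\ge0 .
\]
Let $t\in Z$. By \eqref{cover}, some $\phi_i'$ is bounded below by a positive constant on an interval $(t-\eta,t)$. There $z_i'\ge-Cz_i$, so $z_i(s)\le\e^{C(t-s)}z_i(t)=0$. Thus the closed set $Z$ contains a left neighborhood of each of its points. It is therefore the whole circle.

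Let now $N\ge2$ and $\vv\in\hh$. For a.e.\ $x'$, the function $\vv(\cdot,x')$ is a subsolution of the one--dimensional system with coupling $B(\cdot,x')$ and potentials $\bar\VV(\cdot,x')$. By the previous case and continuity, $\vv=\bar\uu+g(x')\one$ for a Lipschitz function $g$. The subsolution inequality then reads $|Dg|^2\le0$, so $g$ is constant.

Finally, $\bar\uu$ is nowhere strict, so $\A=\T^N$.
\end{proof}

\subsection{Persistence of the corner}
The phenomenon is not due to the low regularity of $\bar\VV$, nor to its special form.

\begin{theorem}\label{thm counter}
For every $\Lambda>0$ there is $\eps>0$ with the following property. If $\VV$ is $\Lambda$--Lipschitz and $\|\VV-\bar\VV\|_\infty<\eps$, then \eqref{mechanical} has no critical subsolution of class $C^1$. In particular, this happens for all $\VV$ in a nonempty open subset of $C^1(\T^N;\R^m)$, and for some $\VV$ whose components are trigonometric polynomials.
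\end{theorem}

\begin{proof}
The last assertion follows from the first. Indeed, the Fej\'er means of $\bar\VV$ converge uniformly to $\bar\VV$ and have no larger Lipschitz constant, so it is enough to take $\Lambda$ greater than this constant.

Suppose by contradiction that $\VV^n\to\bar\VV$ uniformly, that each $\VV^n$ is $\Lambda$--Lipschitz, and that the corresponding system has a $C^1$ critical subsolution $\ww^n$. The critical values are at most $\|\VV^n-\bar\VV\|_\infty$ in absolute value. After adding constants to the potentials, we may assume that they vanish. Let $\A_n$ be the Aubry sets, and normalize $w_1^n(0)=0$.

Each $\ww^n$ is a subsolution of the system with potentials $\bar\VV$ at level $\|\VV^n-\bar\VV\|_\infty$. By Theorem \ref{thm DZ}(i) and Proposition \ref{prop example}, the $\ww^n$ are equi--Lipschitz and converge uniformly to $\bar\uu$. The functions
\[
f_i^n:=V_i^n-(B\ww^n)_i
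\]
thus have a common Lipschitz constant $C$, and converge uniformly to $\frac12\phi_i'(x_1)^2$.

\smallskip
{\em Step 1: gradients on $\A_n$.} Let $y\in\A_n$, and let $\gamma:[-1,0]\to\A_n$ be the curve of Lemma \ref{lemma curve} for the index $i$. The right--hand side of \eqref{domination} is now $\frac12|\dot\gamma|^2+f_i^n(\gamma)$. As $w_i^n$ is $C^1$, calibration means that $\gamma$ is $C^1$ and
\begin{equation}\label{characteristic}
\dot\gamma=Dw_i^n(\gamma),\qquad\tfrac12|Dw_i^n(\gamma)|^2=f_i^n(\gamma)\qquad\text{on }[-1,0].
\end{equation}
For $h\in(0,1]$, comparison with the curve $\gamma(s)+(1+s/h)\xi$ on $[-h,0]$ gives
\[
w_i^n(y+\xi)-w_i^n(y)\le\langle q_h,\xi\rangle+\frac{|\xi|^2}{2h}+Ch|\xi|,\qquad q_h:=\frac1h\int_{-h}^0\dot\gamma\dd s .
\]
Letting $\xi\to0$ shows that $|q_h-Dw_i^n(y)|\le Ch$. Choosing $h=|\xi|^{1/2}$, we get
\[
w_i^n(y+\xi)-w_i^n(y)\le\langle Dw_i^n(y),\xi\rangle+(2C+1)|\xi|^{3/2}\qquad\text{for }|\xi|\le1 .
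\]
Suppose that $y^n\in\A_n$, $y^n\to y$ and $Dw_i^n(y^n)\to p$ along a subsequence. The last inequality gives $p\in D^+\bar u_i(y)$, and \eqref{characteristic} gives $|p|^2=\phi_i'(y_1)^2$. Hence the first coordinate of $p$ is $\phi_i'(y_1)$, except when $i=1$ and $y_1=\frac12$, in which case it is $\pm\frac12$.

Fix $\eta\in(0,\frac14)$ such that $\phi_2'>0$ on $[\frac12-\eta,1+\eta]$. By compactness, we can fix $n$ so large that $\ww:=\ww^n$ satisfies, at every $y\in\A_n$:
\begin{itemize}
\item[(a)] $\partial_{x_1}w_2(y)>0$ if $y_1\in[\frac12-\eta,1+\eta]$;
\item[(b)] $\partial_{x_1}w_1(y)>0$ if $y_1\in[\eta,\frac12-\eta]$;
\item[(c)] $\partial_{x_1}w_1(y)\ne0$ if $y_1\in[\frac12-\eta,\frac12+\eta]$;
\item[(d)] $\partial_{x_1}w_1(y)<0$ if $y_1=\frac12+\eta$.
\end{itemize}

\smallskip
{\em Step 2: the contradiction.} By (a), (b) and \eqref{characteristic}, each $y\in\A_n$ is the endpoint of a $C^1$ curve in $\A_n$ whose first coordinate has positive derivative at that endpoint. So the projection of $\A_n$ on the first coordinate is a nonempty closed set containing a left neighborhood of each of its points. It is the whole circle. By (d), the compact set
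\[
F:=\big\{y\in\A_n:\ y_1\in[\tfrac12-\eta,\tfrac12+\eta],\ \ \partial_{x_1}w_1(y)\le0\big\}
\]
is therefore nonempty. Let $y\in F$ have the least first coordinate. By (b) and (c), $y_1>\frac12-\eta$ and $\partial_{x_1}w_1(y)<0$. Let $\gamma$ be the curve in $\A_n$ ending at $y$ for the index $2$. By (a), for small $s<0$ the first coordinate of $\gamma(s)$ lies in $(\frac12-\eta,y_1)$. By the continuity of $Dw_1$, we also have $\partial_{x_1}w_1(\gamma(s))<0$. So $\gamma(s)\in F$, contradicting the choice of $y$.
\end{proof}

\begin{remark}
By Corollary \ref{cor C1} and Theorem \ref{thm singular}, each of these systems has a point $y\in\A$ and an index $i$ such that $v_i$ is not differentiable at $y$ for any critical subsolution $\vv$. If $B$ is constant, the Fej\'er means of $\bar\VV$ depend only on $x_1$. Then $\Sigma_i$ is invariant under translations in $x'$, and so contains a torus of dimension $N-1$. The dimension in Theorem \ref{thm singular}(iv) is thus optimal even for real analytic Tonelli Hamiltonians with constant coupling.
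\end{remark}

\subsection{Hamiltonians with flat pieces}\label{sec flat}
We finally show that Corollary \ref{cor C1} fails without (S). Let $N=1$ and $I=[0,\frac12]$, and let $E\subset I$ be closed and nowhere dense, with Lebesgue measure $|E|\in(0,\frac12)$. Take all the Hamiltonians equal to
\[
H(x,p):=\max\{\,|p|-1,\ d(x,E)\,p,\ -d(x,I)\,\}.
\]
The null function is a subsolution at level $0$. For a Lipschitz $\uu$ set $f:=\max_iu_i$. At a.e.\ $x$, and for $i$ attaining the maximum, we have $f'(x)=u_i'(x)$ and $(B\uu)_i(x)\ge0$, so that
\[
H(x,f'(x))\le G_i^\uu(x,u_i'(x)).
\]
Since $H\ge0$ over $I$, the critical value is $0$ and $I\subseteq\A$. Let $g$ be a periodic function with $g'=1$ on $E$, $g'=0$ on $I\setminus E$, and $g'=-2|E|$ off $I$. Then $g\one$ is a critical subsolution which is strict off $I$. Hence $\A=I$.

The null function is a $C^1$ critical subsolution. Suppose that some $C^1$ critical subsolution $\uu$ were strict off $\A$. Then $f'<0$ a.e.\ off $I$. On $I$ we have $\uu=f\one$ by Theorem \ref{thm DZ}(v), so $f$ is $C^1$ there. Moreover $f'\le0$ on the dense subset $I\setminus E$, and hence on $I$. This contradicts the periodicity of $f$.

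\appendix
\section{}\label{appendix}

We prove here the estimate used in Theorem \ref{thm semiconcave}. Semiconcavity results for solutions of systems can also be found in \cite{JWY}. What we need is the behavior of the constant as $t\to0$.

\begin{prop}\label{prop linear}
Let the $H_i$ and $B$ be of class $C^2$, with $H_i$ superlinear and $D^2_{pp}H_i$ positive definite. Let $\UU$ be as in {\rm(E)}. There is $C$ such that
\[
U_i(t,x+\xi)+U_i(t,x-\xi)-2U_i(t,x)\le C|\xi|^2/t
\]
for all $i$, $x$, $\xi$ and $t\in(0,1]$.
\end{prop}

\begin{proof}
Set $a_{ij}:=\beta\delta_{ij}-b_{ij}\ge0$ and $F_i:=\sum_ja_{ij}U_j$, and note that $\sum_ja_{ij}=\beta$. The function $W=\e^{\beta t}U_i$ solves
\[
\partial_tW+\e^{\beta t}\big(H_i(x,\e^{-\beta t}D_xW)-F_i(t,x)\big)=0 .
\]
By (F),
\[
\e^{\beta t}U_i(t,x)=\min_{\gamma(t)=x}\Big(v_i(\gamma(0))+\int_0^t\e^{\beta s}\big(L_i(\gamma,\dot\gamma)+F_i(s,\gamma)\big)\dd s\Big),
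\]
with minimizers whose speed is bounded uniformly in $t\le1$ and $x$. Fix $q$ with $|q|\le1$, and define
\[
\Delta(t):=\max_{i,x}\big(U_i(t,x+tq)+U_i(t,x-tq)-2U_i(t,x)\big).
\]
This is nonnegative, because the bracket has zero mean in $x$.

Let $\gamma$ be a minimizer for $(t,x)$, and use $\gamma(s)\pm sq$ as competitors for $(t,x\pm tq)$. Since $L_i$ is $C^2$, its second difference along these three curves is at most $C|q|^2$. Since the $a_{ij}$ are nonnegative and $C^2$, and $\UU$ is bounded and Lipschitz on $[0,1]\times\T^N$, the second difference of $F_i$ is at most $\beta\Delta(s)+C|q|^2$. Hence
\[
\Delta(t)\le Ct|q|^2+\beta\int_0^t\Delta(s)\dd s,
\]
and Gronwall's lemma gives $\Delta(t)\le Ct|q|^2$, with $C$ independent of $q$. Taking $q=\xi/t$ proves the claim for $|\xi|\le t$. For $|\xi|>t$, the second difference is at most $2\kappa|\xi|\le2\kappa|\xi|^2/t$.
\end{proof}

\begin{thebibliography}{99}

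\bibitem{AAC} G.~Alberti, L.~Ambrosio and P.~Cannarsa, {\em On the singularities of convex functions}, Manuscripta Math. 76 (1992), 421--435.

\bibitem{Be} P.~Bernard, {\em Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 445--452.

\bibitem{CLLN} F.~Camilli, O.~Ley, P.~Loreti and V.~D. Nguyen, {\em Large time behavior of weakly coupled systems of first-order Hamilton--Jacobi equations}, NoDEA 19 (2012), 719--749.

\bibitem{CS} P.~Cannarsa and C.~Sinestrari, {\em Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

\bibitem{Cl} F.~H. Clarke, {\em Optimization and Nonsmooth Analysis}, Wiley, New York, 1983.

\bibitem{DSZ} A.~Davini, A.~Siconolfi and M.~Zavidovique, {\em Random Lax--Oleinik semigroups for Hamilton--Jacobi systems}, J. Math. Pures Appl. 120 (2018), 294--333.

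\bibitem{DZ} A.~Davini and M.~Zavidovique, {\em Aubry sets for weakly coupled systems of Hamilton--Jacobi equations}, SIAM J. Math. Anal. 46 (2014), 3361--3389; arXiv:1211.1245.

\bibitem{DZ2} A.~Davini and M.~Zavidovique, {\em Convergence of the solutions of discounted Hamilton--Jacobi systems}, arXiv:1702.07530.

\bibitem{FS1} A.~Fathi and A.~Siconolfi, {\em Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004), 363--388.

\bibitem{FS2} A.~Fathi and A.~Siconolfi, {\em PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations 22 (2005), 185--228.

\bibitem{ISZ} H.~Ibrahim, A.~Siconolfi and S.~Zabad, {\em Cycle characterization of the Aubry set for weakly coupled Hamilton--Jacobi systems}, arXiv:1604.08012.

\bibitem{JWY} L.~Jin, L.~Wang and J.~Yan, {\em A representation formula of viscosity solutions to weakly coupled systems of Hamilton--Jacobi equations with applications to regularizing effect}, arXiv:1707.02716.

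\bibitem{MSTY} H.~Mitake, A.~Siconolfi, H.~V. Tran and N.~Yamada, {\em A Lagrangian approach to weakly coupled Hamilton--Jacobi systems}, SIAM J. Math. Anal. 48 (2016), 821--846.

\bibitem{MT} H.~Mitake and H.~V. Tran, {\em Remarks on the large time behavior of viscosity solutions of quasi-monotone weakly coupled systems of Hamilton--Jacobi equations}, Asymptot. Anal. 77 (2012), 43--70.

\bibitem{SZ} A.~Siconolfi and S.~Zabad, {\em Scalar reduction techniques for weakly coupled Hamilton--Jacobi systems}, arXiv:1701.08390.

\bibitem{Te} K.~Terai, {\em Uniqueness structure of weakly coupled systems of ergodic problems of Hamilton--Jacobi equations}, arXiv:1901.05314.

\end{thebibliography}

\end{document}
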